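\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[A Bochner theorem for OPUC and the DAHA of rank 1]{A Bochner theorem on the unit circle and the double affine Hecke algebra of rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal polynomials on the unit circle with real Verblunsky parameters whose CMV Laurent polynomials satisfy a nondegenerate three-point eigenvalue equation with reflections are classified. Neither a grid nor an algebra is prescribed, and differential operators are allowed. Four families occur. The first consists of the circle analogs of the Askey--Wilson polynomials and their degenerations; for its generic members, a tridiagonal representation of the double affine Hecke algebra of type $(C_1^\vee,C_1)$ is recovered from the eigenvalue equation. The others are the Jacobi polynomials, a family tied to the Chihara polynomials, and an exceptional family. An explicit $q$-difference equation for certain $q$-analogs of the Bannai--Ito polynomials is also obtained.
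\end{abstract}

\maketitle

\section{Introduction}

This paper characterizes the orthogonal polynomials on the unit circle (OPUC) attached to the double affine Hecke algebra (DAHA) of rank 1 by a property in which the algebra does not appear. We begin with the algebra and with what is known, and then formulate the result.

The DAHA of type $(C_1^\vee,C_1)$ has invertible generators $T_1,\dots,T_4$ and relations
\begin{equation}\label{daha}
T_i+T_i^{-1}=t_i+t_i^{-1},\qquad T_1T_2T_3T_4=Q,
\end{equation}
where $t_i$ and $Q$ are scalars \cite{NS,Sahi}. Tsujimoto, Vinet and Zhedanov \cite{TVZ} assumed that the four generators are tridiagonal in one basis, with real blocks of Euclidean type and with $T_1+T_2$ and $T_3+T_4$ irreducible. They showed that the pair $T_1,T_2$ then defines the circle analogs of the Askey--Wilson polynomials of \cite{Zhe}. They left open the relation of these OPUC to the non-symmetric Askey--Wilson polynomials, and the bispectrality of the associated $q$-analogs of the Bannai--Ito polynomials.

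On the real line, the classical polynomials are characterized by their eigenvalue equations \cite{Bochner,Leonard,GH}, even when the grid is not given in advance \cite{VZ08}. Less is known on the circle. Gr\"unbaum and Vel\'azquez \cite{GV} proved that only the Lebesgue measure has CMV Laurent polynomials that are eigenfunctions of a non-scalar differential operator. Vinet and Zhedanov found that the Jacobi OPUC \cite{VZ24} and their sieved versions \cite{VZ25} do satisfy such equations once reflections are admitted. In \cite{VZ24} they posed the problem of classifying these ``CMV-classical'' OPUC. The recent classification \cite{BM} concerns a different question, namely differential equations for the ordinary monic OPUC with coefficients depending on the degree.

Our goal is to solve the classification problem for three-point operators and real Verblunsky parameters; the latter is the setting of \cite{TVZ,VZ24,VZ25}. Throughout, $-1<a_k<1$ for $k\ge0$ and
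\begin{equation}\label{szego}
\Phi_{k+1}(z)=z\Phi_k(z)-a_kz^k\Phi_k(1/z),\qquad \Phi_0=1 .
\end{equation}
The CMV Laurent polynomials \cite{Simon}
\[
\psi_{2n}(z)=z^n\Phi_{2n}(1/z),\qquad \psi_{2n+1}(z)=z^{-n}\Phi_{2n+1}(z)
\]
form a basis of $V=\C[z,z^{-1}]$. Put $x=z+1/z$. We consider linear operators $W$ on $V$ such that
\begin{equation}\label{eig}
W\psi_k=\lambda_k\psi_k,\qquad k=0,1,2,\dots,
\end{equation}
under two assumptions:
\begin{enumerate}
\item[(i)] $W$ is a \emph{three-point operator}: for infinitely many $\xi\in\C$ there is a monic quadratic polynomial $\pi_\xi$ such that $W$ maps $(x-\xi)\pi_\xi(x)V$ into $(x-\xi)V$;
\item[(ii)] $W$ is \emph{nondegenerate}: $\lambda_k\ne\lambda_{k+1}$ for all $k$, and the $\lambda_k$ take infinitely many values.
\end{enumerate}

Assumption (i) says that the values of $Wf$ at $z^{\pm1}$ depend only on the values of $f$ at $z^{\pm1}$ and at two further pairs of mutually inverse points, with derivatives replacing values where points coincide. It covers second order difference operators with the reflection $z\to1/z$ on an arbitrary infinite grid, and second order differential operators with this reflection. Assumption (ii) is weaker than simplicity of the spectrum. Some such condition is needed, because $f(z)\mapsto f(-z)$ satisfies \eqref{eig} and (i) whenever all $a_{2n}$ vanish.

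The main result is the following.

\begin{theorem}\label{main}
An operator $W$ satisfying \eqref{eig}, \textup{(i)} and \textup{(ii)} exists if and only if the parameters $a_k$ belong to one of four families.
\begin{enumerate}
\item[(I)] For some constants with $0<|q|<1$, $gq^k\ne1$ for $k\ge0$, and $A_1(1+g/q)+B_1=1-g/q$,
\[
a_{2n}=\frac{A_0(1+gq^{2n})+B_0q^n}{1-gq^{2n}},\qquad
a_{2n-1}=-\frac{A_1(1+gq^{2n-1})+B_1q^n}{1-gq^{2n-1}} .
\]
\item[(II)] For some $\alpha,\beta>-1$,
\[
a_k=j_k(\alpha,\beta):=-\frac{\alpha+\half-(-1)^k(\beta+\half)}{k+\alpha+\beta+2}.
\]
\item[(III)] For some $\alpha,\beta>-1$ and $-1<b<1$,
\[
a_{2n}=(-1)^nb,\qquad a_{2n+1}=j_n(\alpha,\beta).
\]
\item[(IV)] For some $\alpha,\beta>-1$ and one fixed sign,
\[
a_{2n}=\pm\frac{\theta_n-\theta_{n+1}}{\theta_n+\theta_{n+1}},\qquad
a_{2n-1}=-\frac{\theta_0}{\theta_n},\qquad
\theta_n=n+\alpha+1+(\beta+\half)\bigl(1-(-1)^n\bigr).
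\]
\end{enumerate}
In family \textup{(I)} with $g\ne0$ and $A_0^2,A_1^2\ne1$, the space $V$ carries a representation of \eqref{daha} with $Q=q^{-1/2}$ in which all four generators are tridiagonal in the basis $\psi_k$.
\end{theorem}

In (I) the constants may be complex, subject to the standing requirement $-1<a_k<1$. The OPUC of \cite{TVZ} lie in this family, and we shall see that the hypotheses of that paper imply (i). The DAHA, which is an assumption there, thus becomes a conclusion.

The eigenvalue equations of family (II), and of family (III) with $b=0$, are due to Vinet and Zhedanov \cite{VZ24,VZ25}. The equation of family (I) turns out to be, generically, a transform of the known equation for the non-symmetric Askey--Wilson polynomials. The classification itself, and the equations for (III) with $b\ne0$ and for (IV), appear to be new.

Section 2 collects the formulas needed about the CMV basis. Section 3 converts (i) into an algebraic relation. Section 4 contains the dimension count on which the classification rests, and Section 5 draws from it the list (I)--(IV). The operators $W$ are constructed in Section 6. Section 7 treats the DAHA and the two questions of \cite{TVZ} mentioned above, and Section 8 concludes.

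\section{Basic relations}

Set $a_{-1}=-1$ and introduce the involutions
\[
R_1f(z)=zf(1/z),\qquad R_2f(z)=f(1/z).
\]
The even integers and the odd integers will be called the two \emph{classes}. Write $R_{[k]}=R_1$ for $k$ even and $R_{[k]}=R_2$ for $k$ odd. The recurrence \eqref{szego} gives $R_2\psi_0=\psi_0$ and, for $k\ge0$,
\begin{equation}\label{blocks}
R_{[k]}\psi_k=a_k\psi_k+\psi_{k+1},\qquad
R_{[k]}\psi_{k+1}=(1-a_k^2)\psi_k-a_k\psi_{k+1}.
\end{equation}
The operator $X=R_1R_2+R_2R_1$ is the multiplication by $x$. It commutes with $R_1$ and $R_2$, and $X\psi_k=\psi_{k+2}+\text{lower terms}$.

An operator $H$ has \emph{bandwidth at most $m$} if each $H\psi_k$ is a combination of the $\psi_l$ with $|l-k|\le m$. Such an operator has a transpose $H^T$ with respect to the bilinear form $(\psi_k,\psi_l)=\delta_{kl}\prod_{0\le j<k}(1-a_j^2)$. The operators $R_1,R_2,X$ and all diagonal operators are symmetric.

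We call the four eigenspaces of $R_1$ and $R_2$ \emph{sectors}. They correspond to the four Szeg\H{o} families on the interval, as in \cite[Sections 4 and 6]{TVZ}. Fix a class and a sign. The vectors
\[
v_k^\pm=\psi_{k+1}+(a_k\pm1)\psi_k ,
\]
with $k\ge0$ in that class, form a basis of the sector $R_{[k]}=\pm1$, except that $v^+_{-1}=\psi_0$ must be added for the sector $R_2=1$. The projector $P=(1\pm R_{[k]})/2$ satisfies $2P\psi_k=\pm v_k^\pm$ and $2P\psi_{k+1}=(1\mp a_k)v_k^\pm$. On the sector, $X=\pm2PR_{[k+1]}$. Hence
\begin{equation}\label{jacobi}
Xv_k^\pm=v_{k+2}^\pm+b_k^\pm v_k^\pm+u_k^\pm v_{k-2}^\pm ,
\end{equation}
where the last term is absent for the first basis vector, $b_{-1}^+=2a_0$, and otherwise
\begin{equation}\label{bu}
b_k^\pm=\pm(a_{k+1}-a_{k-1})-a_k(a_{k+1}+a_{k-1}),\qquad
u_k^\pm=(1\pm a_k)(1-a_{k-1}^2)(1\mp a_{k-2}).
\end{equation}

To a diagonal operator \eqref{eig} we attach the sequences
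\[
\Sigma_k=\lambda_k+\lambda_{k+1},\qquad D_k=\lambda_k-\lambda_{k+1},\qquad N_k=a_kD_k .
\]
From $Wv_k^\pm=\lambda_{k+1}v_k^\pm+(a_k\pm1)D_k\psi_k$ we obtain
\begin{equation}\label{ell}
PWv_k^\pm=\half(\Sigma_k\pm N_k)\,v_k^\pm,\qquad k\ge0 .
\end{equation}

Finally, choose any number $\lambda_{-1}$. Let $W_i$ be the diagonal operator obtained from $W$ by exchanging $\lambda_k$ and $\lambda_{k+1}$ for all $k\ge-1$ such that $R_{[k]}=R_i$. For these $k$, \eqref{blocks} shows that
\begin{equation}\label{swap}
R_iW-W_iR_i\quad\text{acts on $\psi_k$ and $\psi_{k+1}$ as the scalar}\quad a_k(\lambda_k-\lambda_{k+1}).
\end{equation}
For $k=-1$ this refers to $\psi_0$ only.

\section{The ad-condition for three-point operators}

Replacing an eigenvalue equation by a commutation relation is a standard device in bispectral problems \cite{DG,GH}. The first relation found below is the tridiagonal relation of Terwilliger \cite{Ter}. Here the relation has to be derived from (i) alone.

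Let $\C[x,y]$ act on operators by $(x^iy^j)\cdot H=X^iHX^j$. Suppose that $W$ satisfies \eqref{eig}, (i) and (ii), and put $K=XW-WX$. The coefficient of $\psi_{k+2}$ in $K\psi_k$ is $\lambda_k-\lambda_{k+2}$, so $K\ne0$. Let $I$ be the ideal of all $G\in\C[x,y]$ with $G\cdot K=0$.

The space $V$ is a free $\C[x]$-module with basis $1,z$. For an operator $H$, write $H\psi_k=f_{k,0}(x)+zf_{k,1}(x)$ and call the polynomials $f_{k,j}$ the coordinates of $H$. For every $\xi$ as in (i), the operator
\[
K\pi_\xi(X)=(X-\xi)W\pi_\xi(X)-W(X-\xi)\pi_\xi(X)
\]
maps $V$ into $(x-\xi)V$. The three rows formed by the coordinates of $K$, $KX$, $KX^2$ are therefore linearly dependent at $x=\xi$. Their $3\times3$ minors have infinitely many zeros and so vanish identically. Thus $I$ contains a nonzero polynomial of degree at most 2 in $y$.

The $\C[x]$-module $\C[x,y]/I\cong\C[x,y]\cdot K$ is torsion free. By Gauss's lemma, $I$ is generated by a single polynomial $G$, of degree $d\in\{1,2\}$ in $y$. The module has rank $d$, so $d$ suitable coordinates embed it into $\C[x]^d$. It is therefore finitely generated, and $y$ is integral over $\C[x]$ modulo $I$. Hence $G$ divides a polynomial that is monic in $y$, and we may take $G$ itself monic in $y$.

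Transposing $G\cdot K=0$ and using $K^T=-K$ gives $G(y,x)\in I$. It follows that $G(y,x)=\pm G(x,y)$. So $G$ also has degree $d$ in $x$, with leading coefficient $\pm1$. For $d=2$ this leaves
\[
G=y^2-\omega xy+x^2+\gamma(x+y)+\gamma'\qquad\text{or}\qquad G=(y-x)(y+x+\gamma).
\]
For $d=1$ it leaves $G=y-x$ or $G=y+x+\gamma$, and multiplication by $y-x$ returns us to the previous forms. We conclude that $F\cdot W=0$, where
\begin{equation}\label{F}
F=(y-x)\bigl(y^2-\omega xy+x^2+\gamma(x+y)+\gamma'\bigr)\qquad\text{or}\qquad F=(y-x)^2(y+x+\gamma).
\end{equation}

Conversely, let $F\cdot W=0$ with $F$ as in \eqref{F}. Since $x-\xi$ divides $F(x,y)-F(\xi,y)$, the operator $WF(\xi,X)$ maps $V$ into $(x-\xi)V$ for every $\xi$. This is (i). We have proved:

\begin{proposition}\label{adcond}
A nondegenerate diagonal operator $W$ is a three-point operator if and only if $F\cdot W=0$ for a polynomial $F$ of one of the forms \eqref{F}.
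\end{proposition}

\section{Leading diagonals and a dimension count}

In this section and the next, $W$ satisfies \eqref{eig}, (i) and (ii), and we fix $F$ as in \eqref{F} with $F\cdot W=0$. Let $\chi(\zeta)$ be the cubic part of $F$ evaluated at $(1,\zeta)$, so that
\begin{equation}\label{chi}
\chi(\zeta)=(\zeta-1)(\zeta^2-\omega\zeta+1)\qquad\text{or}\qquad\chi(\zeta)=(\zeta-1)^2(\zeta+1).
\end{equation}
On two-sided sequences we use the shift $(Eh)_k=h_{k+1}$ and the operators
\[
\sM=E+E^{-1},\qquad \Delta=E-E^{-1}.
\]
Let $\cE$ be the six-dimensional space of solutions of $\chi(E^2)h=0$. Since $\chi(0)\ne0$, a solution on a half-line extends uniquely to an element of $\cE$. We always make this extension.

Let $\cT_m$ be the space of operators $H$ of bandwidth at most $m$ such that $F\cdot H=0$. It is stable under transposition, so it splits as $\cT_m^+\oplus\cT_m^-$ into symmetric and antisymmetric operators. Left or right multiplication by $R_1$ or $R_2$ maps $\cT_m$ into $\cT_{m+1}$. We need two facts.

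First, suppose $H\in\cT_m$ and $H\psi_k=h_k\psi_{k+m}+\text{lower terms}$. The coefficient of $\psi_{k+m+6}$ in $(F\cdot H)\psi_k$ is $(\chi(E^2)h)_k$. The leading diagonal $h$ therefore lies in $\cE$. In particular $\lambda\in\cE$.

Second, $F$ is monic and cubic in $y$. So $H\in\cT_m$ is determined by its values on the six vectors $x^j,zx^j$ with $j\le2$, that is, by $H\psi_0,\dots,H\psi_5$. Consequently
\begin{equation}\label{upper}
\dim\cT_m\le6m+21 .
\end{equation}

An element of $\cT_m^\pm$ with zero leading diagonal lies in $\cT_{m-1}^\pm$. Hence $\dim\cT_m^\pm-\dim\cT_{m-1}^\pm$ is the dimension of the space of leading diagonals of $\cT_m^\pm$. We now bound these dimensions from below.

For $H\in\cT_{2r+1}^\pm$ we index the leading diagonal by its midpoint:
\[
H\psi_{k-r}=h_k\psi_{k+r+1}+\text{lower terms}.
\]
Let $\cS_r^\pm\subset\cE$ be the space of the sequences $h$ so obtained. The following three statements are read off from \eqref{blocks}.
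\begin{enumerate}
\item[(a)] The operator $R_jHR_j\in\cT_{2r+3}^\pm$ has leading diagonal $h_k$ on the class where $R_{[k-r-1]}=R_j$, and $0$ on the other class.
\item[(b)] The operators $HX+XH\in\cT_{2r+3}^\pm$ and $HX-XH\in\cT_{2r+3}^\mp$ have leading diagonals $\sM h$ and $\Delta h$.
\item[(c)] Suppose that $H$ is symmetric and that $h$ is supported on one class. Put $R=R_{[k-r-1]}$ for $k$ in that class. Then $HR\pm RH\in\cT_{2r+2}^\pm$, and this operator maps $\psi_{l-r-1}$ to $(h_l\pm h_{l-1})\psi_{l+r+1}$ plus lower terms.
\end{enumerate}

By (a), the spaces $\cS_r^\pm$ increase with $r$. They stabilize at spaces $\cS^\pm$, each of which is the direct sum of its parts supported on the two classes. Put $s^\pm=\dim\cS^\pm$. By (b),
\[
\sM\cS^+\subset\cS^+,\qquad \Delta\cS^+\subset\cS^- .
\]
By (c) and linearity, for large $r$ the leading diagonals of $\cT_{2r+2}^\pm$ include $(1\pm E^{-1})\cS^+$. This space has dimension at least $s^+-1$. Therefore, for all large $r$,
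\[
\dim\cT_{2r+2}-\dim\cT_{2r}\ge s^++s^-+2(s^+-1).
\]
Comparison with \eqref{upper} yields
\begin{equation}\label{count}
3s^++s^-\le14 .
\end{equation}

The operators $R_j$, $WR_j+R_jW$ and $R_jWR_j$ belong to $\cT_1^+$. Their leading diagonals are $1$, $\Sigma$ and $N$, restricted to the class of $R_j$. Likewise $R_jW-WR_j\in\cT_1^-$ gives $D$. So $\cS^+$ contains $\Sigma$, $N$ and all 2-periodic sequences, while $D\in\cS^-$. The kernel of $\Delta$ consists of the 2-periodic sequences, whence $s^-\ge\dim\Delta\cS^+=s^+-2$. Now \eqref{count} gives $s^+\le4$, and it gives $\cS^-=\Delta\cS^+$ when $s^+=4$.

It remains to find the boundary condition. On the sector $R_2=1$, the operator $PW$ is diagonal and is annihilated by $F$. By \eqref{jacobi} and the leading diagonal argument, its eigenvalues on $v_{-1}^+,v_1^+,v_3^+,\dots$ obey the recurrence with characteristic polynomial $\chi$. The first eigenvalue is $\lambda_0$, and the others are given by \eqref{ell}. Running the recurrence backwards gives
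\begin{equation}\label{bdry}
\lambda_0=\half(\Sigma_{-1}+N_{-1}),\qquad\text{that is,}\qquad N_{-1}=-D_{-1}.
\end{equation}
We summarize.

\begin{proposition}\label{key}
The space $\cS^+$ is the sum of its even and odd parts and is stable under $\sM$. It contains $\Sigma$, $N$ and the 2-periodic sequences, and its dimension is at most $4$. If the dimension is $4$, then $D\in\Delta\cS^+$. Moreover, $a_kD_k=N_k$ for all $k\ge-1$.
\end{proposition}

\section{Determination of the Verblunsky parameters}

We now prove the necessity in Theorem \ref{main}. Put $\epsilon_k=(-1)^{\lfloor k/2\rfloor}$, so that $\epsilon_{k+2}=-\epsilon_k$. We shall use repeatedly that $a_k$ is bounded, that $|a_1|\ne|a_{-1}|$, and that $\lambda$ is not periodic.

\subsection{The case $s^+=4$}
On sequences supported on one class, the kernel of $\sM$ is at most one-dimensional. If one part of $\cS^+$ had dimension 3, the other would thus have dimension at least 2, which is impossible. So both parts have dimension 2.

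Choose $h\in\cS^+$ that is non-constant on each class. Then $\cS^+$ consists of the sequences $Ch+C'$ with $C,C'$ 2-periodic. By Proposition \ref{key}, $D$ is the product of $\Delta h$ with a 2-periodic sequence. By (ii), this 2-periodic factor has no zeros and $(\Delta h)_k\ne0$ for $k\ge0$. Hence
\begin{equation}\label{star}
a_k\,(h_{k+1}-h_{k-1})=C_kh_k+C_k',\qquad k\ge-1 .
\end{equation}
Here and below, $C,C'$ denote 2-periodic sequences that may change from line to line. We are free to rescale $h$ on each class and to add a 2-periodic sequence to it.

The sequence $h$ is not periodic, since otherwise $\lambda=(\Sigma+D)/2$ would be. Stability under $\sM$ gives
\[
h_{k+1}+h_{k-1}=\mu_kh_k+\nu_k
\]
with $\mu,\nu$ 2-periodic. If $\mu_0=\mu_1=0$, then $h$ is periodic, which is excluded. If $\mu_0\mu_1\ne0$, a rescaling makes $\mu$ a constant $p+1/p$, whose sign can be changed at will. Three possibilities remain.

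\smallskip
(1) \emph{$\mu=p+1/p$ with $q=p^2\ne1$.} Adding a 2-periodic sequence to $h$ removes $\nu$, so $h_k=c_1p^{-k}+c_2p^k$. The number $q$ is not a root of unity. Exchanging $p$ and $1/p$ if necessary, we may assume that $|q|\le1$, and that $c_1\ne0$ if $|q|=1$.

If $c_1=0$, then \eqref{star} reads $a_k=C_k+C_k'p^{-k}$ for $k\ge-1$. Boundedness forces $C'=0$ and so $a_1=a_{-1}$, a contradiction. Hence $c_1\neq0$, and with $g=c_2/c_1$ we get
\begin{equation}\label{qcase}
a_k(1-gq^k)=C_k(1+gq^k)+C_k'p^k,\qquad k\ge-1 .
\end{equation}
For $|q|<1$ this is family (I). The constraint on $A_1,B_1$ is the equation with $k=-1$.

For $|q|=1$, \eqref{qcase} gives $a_{2n}=f_0(q^n)$ and $a_{2n-1}=f_1(q^n)$ with rational functions $f_0,f_1$. By density, these functions are real and bounded on the unit circle. Their poles on the Riemann sphere therefore lie off the circle and are symmetric with respect to it. But all poles of $f_i$ have the same modulus, so there are none, and $f_i$ is constant. If $g=0$, this gives $a_1=a_{-1}$ again. If $g\ne0$, then $f_i(0)=-f_i(\infty)$, so $a_k=0$ for $k\ge0$. This is family (II) with $\alpha=\beta=-\half$.

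\smallskip
(2) \emph{$\mu=2$.} Modulo 2-periodic sequences, $h$ is a polynomial in $k$ of degree 1 or 2. In degree 1, \eqref{star} gives $a_k=C_kk+C_k'$, which leads to $a_1=a_{-1}$. In degree 2 we may take $h_k=(k+c)^2$, and boundedness forces $C=0$ in \eqref{star}. Thus
\begin{equation}\label{jaccase}
a_k(k+c)\ \text{ is 2-periodic for }k\ge-1 .
\end{equation}
Its value on the odd class is $1-c$. Writing $c=\alpha+\beta+2$ and $a_0c=\beta-\alpha$, we obtain family (II).

\smallskip
(3) \emph{$\mu$ vanishes on exactly one class.} Solving the recurrence, we may take $h_k=\epsilon_k(k+c)$ on the class where $\mu$ vanishes and $h_k=\epsilon_k$ on the other. On the first class $(\Delta h)_k=2\epsilon_{k+1}$, so \eqref{star} and boundedness make $a_k$ a constant multiple of $\epsilon_k$. This class is the even one, because $|a_1|\ne|a_{-1}|$. On the odd class $(\Delta h)_k=2\epsilon_{k+1}(k+c)$. We arrive at
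\begin{equation}\label{chicase}
a_{2n}=(-1)^nb,\qquad a_{2n-1}(n+c')=-(\alpha+\half)-(-1)^n(\beta+\half),\qquad n\ge0,
\end{equation}
for some constants $b,c',\alpha,\beta$. The second equation with $n=0$ gives $c'=\alpha+\beta+1$. This is family (III).

\subsection{The case $s^+\le3$}
On one of the two classes, $\cS^+$ now contains only constants. Call the other class $\Gamma$. For $h\in\cS^+$, the sequence $\sM h$ is constant off $\Gamma$, so on $\Gamma$ the sequence $h$ is a combination of $1$ and $\epsilon$.

Adding a constant to $W$, we may assume that $\Sigma=0$ off $\Gamma$. Then, for $k\in\Gamma$,
\begin{equation}\label{small}
\begin{gathered}
\Sigma_k=\lambda_k-\lambda_{k+2}=\sigma+\sigma'\epsilon_k,\qquad N_k=\tau+\tau'\epsilon_k,\qquad N_{k-1}=\nu,\\
D_k=\lambda_k+\lambda_{k+2},\qquad D_{k-1}=-2\lambda_k ,
\end{gathered}
\end{equation}
with constants $\sigma,\sigma',\tau,\tau',\nu$. Since $\lambda$ is not periodic, $\sigma\ne0$, and we rescale $W$ so that $\sigma=-1$. For some $c$ and all $k\in\Gamma$ we then have
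\[
2\lambda_k=k-1+c+\sigma'\epsilon_k,\qquad D_k=k+c .
\]
In particular $a_k\to0$. If $\sigma'=\tau'=0$, we recover \eqref{jaccase} and hence family (II).

Otherwise, choose a sign such that $\sigma'\pm\tau'\ne0$, and consider the sector with basis $v_k^\pm$, $k\in\Gamma$. Let $\Pi_0v_k^\pm=\epsilon_kv_k^\pm$. By \eqref{ell} and \eqref{bdry}, on this sector $PW$ is a constant plus a nonzero multiple of $\Pi_0$. Hence $F\cdot\Pi_0=0$ and $\chi(-1)=0$. The linear term in $\lambda_k$ shows that $1$ is a multiple root of $\chi$. By \eqref{chi}, $F$ must be $(y-x)^2(y+x+\gamma)$.

By \eqref{jacobi}, the operator $X\Pi_0+\Pi_0X+\gamma\Pi_0$ is diagonal with entries $\epsilon_k(2b_k^\pm+\gamma)$. It is annihilated by $(y-x)^2$, so these entries form an arithmetic progression. Since $b_k^\pm\to0$, the progression is bounded, hence constant, and the constant equals both $\gamma$ and $-\gamma$. Therefore
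\begin{equation}\label{bzero}
b_k^\pm=0\quad\text{for every basis vector $v_k^\pm$ of the sector.}
\end{equation}
On the other hand, \eqref{bu} and \eqref{small} give
\begin{equation}\label{bform}
b_k^\pm=\frac{\nu\,(N_k\mp\Sigma_k)}{2\lambda_k\lambda_{k+2}},\qquad k\in\Gamma,\ k\ge1 .
\end{equation}

Suppose first that $\nu=0$. Then $a_k=0$ for all $k\ge0$ outside $\Gamma$. If $\Gamma$ were even, we would have $b_0^\pm=a_0\pm1\ne0$, contrary to \eqref{bzero}. So $\Gamma$ is odd, and $a_kD_k=N_k$ gives \eqref{chicase} with $b=0$. This is again family (III).

Suppose next that $\nu\ne0$. Then \eqref{bzero} and \eqref{bform} give $N=\pm\Sigma$ on all of $\Gamma$, both sides being periodic. We claim that $\Gamma$ is even. If $\Gamma$ were odd and the sign were $+$, then $b_{-1}^+=2a_0=2\nu/D_0\ne0$ would contradict \eqref{bzero}. If $\Gamma$ were odd and the sign were $-$, then \eqref{bdry} would give $\lambda_0=0$, and $D_0=2\lambda_0=0$ would contradict (ii).

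So $\Gamma$ is even, and \eqref{bdry} gives $\nu=2\lambda_0$. Put $\theta_n=\lambda_{2n}$, $\alpha+1=\theta_0$ and $2\beta+1=-\sigma'$. The equations \eqref{small} and $a_kD_k=N_k$ become the formulas of family (IV).

\subsection{The range of the parameters}
The conditions $j_0,j_1\in(-1,1)$ say that $\alpha,\beta$ are real with $(\alpha+1)(\beta+1)>0$ and $\alpha+\beta>-2$. Equivalently $\alpha,\beta>-1$, and then $|j_k|<1$ for all $k$. This settles (II) and (III).

In (IV) we have $\theta_0\ne0$. Reality of $a_3$ and $a_1$ makes $\theta_0$ and $\theta_1$ real. The conditions $|a_{2n}|<1$ mean that $\theta_n\theta_{n+1}>0$, so all $\theta_n$ are positive. Then $|a_1|<1$ means that $\theta_1>\theta_0$. Hence $\alpha,\beta>-1$, and these inequalities clearly give $|a_k|<1$ for all $k\geq0$. The necessity in Theorem \ref{main} is proved.

\smallskip
If $W=\sum_{j\le2}(F_j(z)+G_j(z)R_2)\partial_z^j$, then each commutator with $X$ lowers its order, so we may take $F=(y-x)^3$. The space $\cE$ then contains neither $\epsilon$ nor $p^k$ with $p^2\ne1$, on either class. Only the cases leading to \eqref{jaccase} survive. This gives the converse of the main result of \cite{VZ24}.

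\begin{corollary}
If the $\psi_k$ are the eigenfunctions of a nondegenerate differential operator of order at most two with the reflection $z\to1/z$, then the $\Phi_k$ are the Jacobi OPUC \textup{(II)}.
\end{corollary}

\section{Eigenvalue operators for the four families}

We turn to the sufficiency. For each family we give eigenvalues that visibly satisfy (ii), and we check the condition of Proposition \ref{adcond}. The formulas for $\lambda_{2n-1}$ are also used at $n=0$, to define $\lambda_{-1}$ in \eqref{swap}.

Let $\cA$ be the algebra generated by $R_1$ and $R_2$. It contains $X$ in its center, so $(y-x)\cdot\cA=0$. We write $\{H,H'\}=HH'+H'H$.

\subsection{Family (I)}
Take
\begin{equation}\label{lamI}
\lambda_{2n}=q^{-n},\qquad\lambda_{2n-1}=gq^{n-1},
\end{equation}
and put $W'=W_2$. Then $W_1=qW'$ and $WW'=g/q$. The formulas (I) say that, for $k\ge-1$, $a_kD_k$ equals $A_0\Sigma_k+B_0$ if $k$ is even and $A_1\Sigma_k+B_1$ if $k$ is odd. By \eqref{swap} and transposition,
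\begin{align}
(R_1-A_0)W&=qW'(R_1+A_0)+B_0, & (R_2-A_1)W&=W'(R_2+A_1)+B_1,\label{rel1}\\
W(R_1-A_0)&=q(R_1+A_0)W'+B_0, & W(R_2-A_1)&=(R_2+A_1)W'+B_1.\label{rel2}
\end{align}
Introduce
\[
Z=(R_1-A_0)(R_2+A_1),\qquad Z^*=(R_2-A_1)(R_1+A_0).
\]
They satisfy
\[
Z+Z^*=\tilde X:=X-2A_0A_1,\qquad ZZ^*=Z^*Z=\kappa:=(1-A_0^2)(1-A_1^2).
\]
Modulo $\cA$, the relations \eqref{rel1} and \eqref{rel2} give
\[
(R_1+A_0)(R_2-A_1)W\equiv q^{-1}WZ,\qquad (R_2+A_1)(R_1-A_0)W\equiv qWZ^* .
\]
The left sides add up to $\tilde XW$, so $\tilde XW\equiv W(q^{-1}Z+qZ^*)$. With $\tilde x=x-2A_0A_1$ and $\tilde y=y-2A_0A_1$, it follows that
\[
(\tilde x-q\tilde y)(\tilde x-q^{-1}\tilde y)\cdot W\equiv W\,(q^{-1}-q)Z\,(q-q^{-1})Z^*=-(q-q^{-1})^2\kappa\,W .
\]
Hence $W$ is annihilated by
\[
F=(y-x)\bigl[(\tilde x-q\tilde y)(\tilde x-q^{-1}\tilde y)+(q-q^{-1})^2\kappa\bigr],
\]
which has the first form in \eqref{F}. The argument includes the degenerate cases $g=0$ and $\kappa=0$. One example with $g=0$ is given by the Rogers--Szeg\H{o} polynomials, $a_k=(-1)^kq^{(k+1)/2}$.

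\subsection{Family (II)}
Put $c=\alpha+\beta+1$ and $\lambda_{2n}=-\lambda_{2n-1}=n+c/2$. Then \eqref{swap} gives
\[
\{R_2,W\}=c,\qquad\{R_1,W\}=\beta-\alpha-R_1 .
\]
These are the relations of the circle Jacobi algebra of \cite{VZ24}. They imply $XW-WX\in\cA$, so $(y-x)^3\cdot W=0$.

\subsection{Family (III)}
With the same $c$, take
\[
\lambda_{2n}=-\lambda_{2n-1}=(-1)^n(n+c).
\]
Let $\Pi$ be the diagonal operator equal to $(-1)^n$ on $\psi_{2n-1}$ and $\psi_{2n}$. By \eqref{swap},
\begin{gather*}
[R_2,\Pi]=0,\qquad\{R_1,\Pi\}=2b,\\
\{R_2,W\}=(2\alpha+1)\Pi+2\beta+1,\qquad[R_1,W+\half\Pi]=0 .
\end{gather*}
The first line gives $\{X,\Pi\}=4bR_2$. So $x+y$ maps $\cB=\cA+\cA\Pi\cA$ into $\cA$. The second line says that, modulo $\cB$, the operator $W$ commutes with $R_1$ and anticommutes with $R_2$. So $(x+y)\cdot W\in\cB$, and $(y-x)(x+y)^2\cdot W=0$.

Here \eqref{bu} gives $b_{2n-1}^+=2(-1)^nb$. Comparison of the recurrence coefficients identifies the sector $R_2=1$ with the Chihara polynomials \cite{GVZ}. On the circle $z=e^{i\phi}$, the corresponding weight is
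\[
|\cos\phi+b|\,(\cos^2\phi-b^2)^\beta\,|\sin\phi|^{2\alpha+1}\qquad\text{on the arcs }|\cos\phi|>|b| .
\]

\subsection{Family (IV)}
Take $\lambda_{2n}=-\lambda_{2n-1}=\theta_n$. Let $\Pi_1\psi_k=\epsilon_k\psi_k$ and $\Omega=\Pi_1(R_1\pm1)$, with the sign of (IV). Substitution in \eqref{bu} shows that $b_{2n}^\pm=0$ for all $n\ge0$. So $\Omega$ anticommutes with $X$ on the sector $R_1=\pm1$, and it vanishes on the complementary sector. Thus $\{X,\Omega\}=0$. By \eqref{swap},
\begin{equation}\label{relIV}
\{R_2,W\}=2\theta_0,\qquad\{R_1,W\}=-(R_1\pm1)-(2\beta+1)\Omega .
\end{equation}
Therefore $XW-WX$ lies in $\cA+\cA\Omega\cA$, which is annihilated by $(y-x)(y+x)$. Hence $(y-x)^2(y+x)\cdot W=0$. This completes the proof of the equivalence in Theorem \ref{main}.

\smallskip
Let us make this last family explicit for the upper sign; the lower sign follows by $z\to-z$. The sector $R_1=1$ is $(1+z)\C[x]$, and $\Pi_1$ acts on it by $x\to-x$ in the second factor. Hence
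\[
\Omega f(z)=\frac{1+z}{1-z}\bigl(f(-z)-zf(-1/z)\bigr).
\]
The operator $W$ is determined by $W1=\theta_0$ and by $zW-Wz=R_1\{R_2,W\}-\{R_1,W\}R_2$. With \eqref{relIV} this yields
\begin{align*}
Wf(z)={}&-zf'(z)+\theta_0f(z)+\frac{z(1+2\theta_0z)}{z^2-1}\bigl(f(1/z)-f(z)\bigr)\\
&+(2\beta+1)\frac{1+z}{1-z}\left(\frac{z\bigl(f(-1/z)-f(z)\bigr)}{1+z^2}-\frac{f(-z)-f(z)}{2}\right).
\end{align*}

By \eqref{bu},
\[
u_{2n}^+=\frac{4(\theta_n^2-\theta_0^2)}{(\theta_{n-1}+\theta_n)(\theta_n+\theta_{n+1})} .
\]
These are the recurrence coefficients of the generalized Gegenbauer polynomials for the weight $|x|^{2\beta+1}(4-x^2)^{\alpha+1}$ \cite{Chi}. This determines the measure on the circle up to a mass at $z=-1$, and the value $a_0=-(\beta+1)/(\alpha+\beta+2)$ shows that there is no such mass. The weight is therefore
\[
(1-\cos\phi)\,|\cos\phi|^{2\beta+1}\,|\sin\phi|^{2\alpha+1}.
\]

For $\beta\ne-\half$ these OPUC belong to none of the other families. Indeed, $a_{2n-1}$ does not converge geometrically, $1/a_{2n-1}$ is not an affine function of $n$, and $|a_{2n}|$ is not constant.

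\section{Connection to the DAHA and to $q$-analogs of the Bannai--Ito polynomials}

In this section the parameters belong to family (I), $W$ is given by \eqref{lamI}, and $\kappa\ne0$.

\subsection{The tridiagonal representation}
Assume $g\ne0$. Choose $\varrho_i^2=A_i^2-1$, $\eta^2=q/g$ and $Q=q^{-1/2}$, and define
\[
T_1=\frac{A_0+R_1}{\varrho_0},\qquad T_2=\frac{A_1-R_2}{\varrho_1},\qquad
T_3=\eta\,T_2^{-1}W',\qquad T_4=Q\eta\,WT_1^{-1}.
\]
We have $T_1^{-1}=(A_0-R_1)/\varrho_0$ and $T_2^{-1}=(A_1+R_2)/\varrho_1$, so all four operators are tridiagonal. Since $\eta^2WW'=1$, their product is $Q$, and
\[
T_3^{-1}=\eta WT_2,\qquad T_4^{-1}=Q^{-1}\eta T_1W' .
\]
Using \eqref{rel2} for the last two, we find that the sums $T_i+T_i^{-1}$ are the scalars
\[
\frac{2A_0}{\varrho_0},\qquad\frac{2A_1}{\varrho_1},\qquad-\frac{\eta B_1}{\varrho_1},\qquad-\frac{Q\eta B_0}{\varrho_0}.
\]
Thus \eqref{daha} holds, and the proof of Theorem \ref{main} is complete.

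Conversely, consider a representation of the shape assumed in \cite{TVZ}. There $T_1$ and $T_2$ are non-scalar affine functions of $R_1$ and $R_2$, while $T_4$ and $T_3$ have the blocks of $R_1$ and $R_2$ respectively. The operator $(T_2T_3)^{-1}=Q^{-1}T_4T_1$ preserves both systems of blocks, so it is diagonal. Call it $W$. The quadratic relations for $T_3$ and $T_4$ then take the form \eqref{rel2}, with $W'=W^{-1}$ and $q=Q^{-2}$, and \eqref{rel1} follows by transposition. The computation in Section 6.1 shows that $W$ is a three-point operator. So the hypotheses of \cite{TVZ} do imply (i).

In terms of the parameters $\beta_1,\dots,\beta_4$ of that paper, $g=\beta_1\beta_2\beta_3\beta_4$ and
\[
A_0=\frac{\beta_4+\beta_1}{\beta_4-\beta_1},\quad
B_0=\frac{2\beta_1\beta_4(\beta_2+\beta_3)}{\beta_1-\beta_4},\quad
A_1=\frac{1+\beta_1\beta_4}{1-\beta_1\beta_4},\quad
B_1=-\frac{2(\beta_1\beta_4+g/q)}{1-\beta_1\beta_4}.
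\]

\subsection{The explicit $q$-difference equation}
Here $g=0$ is allowed again. Put
\[
t=\frac{1-A_1}{1+A_1},\qquad\rho=t(1-A_0^2),\qquad x(w)=2A_0A_1+(1+A_1)(w+\rho/w).
\]
For $f=f_0(x)+zf_1(x)\in V$, define
\[
\hat f(w)=f_0(x(w))+(A_0+w)f_1(x(w)).
\]
This is a bijection of $V$ onto $\C[w,w^{-1}]$. Since $Z1=(1+A_1)(z-A_0)$, it turns $Z$ and $Z^*$ into the multiplications by $(1+A_1)w$ and $(1+A_1)\rho/w$.

Let $U_1=R_2+A_1$ and $U_0=(R_2-A_1)W$, so that $U_1U_0=(1-A_1^2)W$. Direct expansion, together with \eqref{rel1} and \eqref{rel2}, gives
\[
U_1Z=Z^*U_1+2A_1Z-2A_0(1-A_1^2),\qquad U_0Z=qZ^*(U_0-B_1)+B_0(1-A_1^2).
\]
Also $U_11=1+A_1$ and $U_01=1-A_1$. These relations determine $U_1$ and $U_0$ on $\C[w,w^{-1}]$.

Let $s_1$ and $s_0$ be the substitutions $w\to\rho/w$ and $w\to q\rho/w$. Using $1-A_1-B_1=(g/q)(1+A_1)$, one checks that the relations hold when $U_1/(1+A_1)$ and $U_0/(1-A_1)$ are the first and second factors in
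\begin{equation}\label{What}
\hat W=\left(1+t\,\frac{(w+A_0)^2-1}{w^2-\rho}\,(s_1-1)\right)
\left(1+\frac{w^2-B_0w-g(1-A_0^2)}{w^2-q\rho}\,(s_0-1)\right).
\end{equation}
Therefore $\hat W\hat\psi_k=\lambda_k\hat\psi_k$.

For $g\ne0$ the eigenvalues \eqref{lamI} are distinct. In the variable $\rho^{1/2}/w$, the operator \eqref{What} is a multiple of the known Cherednik operator of type $(C_1^\vee,C_1)$ in base $1/q$ \cite{NS,Koo}. So the $\hat\psi_k$ are the non-symmetric Askey--Wilson polynomials. This is the relation asked for in \cite{TVZ}.

Up to the scaling $u=2x$ of their argument, the $q$-analogs of the Bannai--Ito polynomials introduced in \cite{TVZ} are defined by
\[
S_{k+1}(u)+(a_k-a_{k-1})S_k(u)+(1-a_{k-1}^2)S_{k-1}(u)=uS_k(u),\qquad S_0=1 .
\]
With $J=R_1+R_2$, \eqref{blocks} gives $\psi_k=S_k(J)1$. Moreover $J^2=X+2$ and $J1=1+z$. Separating the even and odd parts of $S_k$, we obtain the equation sought in \cite{TVZ}.

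\begin{corollary}
Let $u^2=2+x(w)$. Then
\[
\hat\psi_k(w)=\frac{S_k(u)+S_k(-u)}{2}+(1+A_0+w)\,\frac{S_k(u)-S_k(-u)}{2u},
\]
and this function satisfies $\hat W\hat\psi_k=\lambda_k\hat\psi_k$, with $\hat W$ and $\lambda_k$ given by \eqref{What} and \eqref{lamI}. The equation involves the values of $S_k$ at the six points $\pm\bigl(2+x(q^jw)\bigr)^{1/2}$, $j=-1,0,1$.
\end{corollary}

\section{Conclusions}

The results can be summarized in three points.
\begin{enumerate}
\item[(i)] For real Verblunsky parameters, a nondegenerate three-point eigenvalue equation exists exactly for the families (I)--(IV). The grid is determined by the equation.
\item[(ii)] The tridiagonal DAHA representations of \cite{TVZ} are recovered from the generic members of family (I). Families (II) and (III) correspond to the values $\omega=2$ and $\omega=-2$ in the same ad-condition. Family (IV) comes from the second form in \eqref{F}.
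\item[(iii)] The circle analogs of the Askey--Wilson polynomials, and the associated $q$-analogs of the Bannai--Ito polynomials, are explicit transforms of the non-symmetric Askey--Wilson polynomials and inherit their eigenvalue equation.
\end{enumerate}

Several questions are not settled here.
\begin{enumerate}
\item[(i)] What is the classification for non-real Verblunsky parameters? The operators $R_1,R_2$ no longer have the form \eqref{blocks}, so the count in Section 4 does not apply as it stands.
\item[(ii)] Which OPUC arise from operators involving more than three points, such as those found in \cite{VZ25} for higher sieving orders?
\item[(iii)] Is there a counterpart of Theorem \ref{main} for finite systems of OPUC, where no growth argument is available?
\end{enumerate}

\end{document}
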